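\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Dau}{\mathfrak{Dau}}
\newcommand{\pDau}{\mathfrak{pDau}}
\newcommand{\oct}{\mathfrak{oct}}
\newcommand{\roct}{\mathfrak{rig}\text{-}\mathfrak{oct}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cofN}{\operatorname{cof}\mathcal{N}}
\newcommand{\covM}{\operatorname{cov}\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
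\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Transfinite Daugavet property in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Langemets, Mart\'in and Rueda Zoca proved that, with one explicit exception, the four cardinals which measure the transfinite Daugavet and octahedrality properties of $C(K)$ all equal the reaping number of $K$. We remove commutativity from this theorem. It holds for every real or complex $C^*$-algebra, and even for every ternary ring of operators, once the reaping number is taken on the extreme points of the dual ball. The common value is $\cofN$ for every diffuse von Neumann algebra with separable predual, and $\covM$ for the Calkin algebra. We also show that the theorem extends neither to $JB^*$-triples nor to $L_1$-preduals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

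A Banach space $X$ has the \emph{Daugavet property} if $\|\mathrm{Id}+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$; the monograph \cite{kmrzw} is a general reference. For $C(K)$ the property says that $K$ has no isolated points. The noncommutative form of this fact is due to Oikhberg \cite{oik}: a $C^*$-algebra has the Daugavet property exactly when it has no atomic projections. Becerra Guerrero and Mart\'in \cite{bm} gave a geometric version which covers all real and complex $JB^*$-triples.

The following transfinite properties were introduced in \cite{almr} (the first two) and in \cite{cll} (the last two).

\begin{definition}
Let $X$ be a Banach space and $\kappa$ a cardinal.
\begin{enumerate}
\item $X$ has the \emph{$\kappa$-Daugavet property} if, given $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$ and $\eps>0$, each slice of $B_X$ contains some $x$ with $\|y_\alpha+x\|>2-\eps$ for all $\alpha$.
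\item $X$ has the \emph{$\kappa$-perfect Daugavet property} if in (1) one can get $\|y_\alpha+x\|=2$.
\item $X$ is \emph{$\kappa$-octahedral} if, given $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$ and $\eps>0$, some $x\in S_X$ satisfies $\|y_\alpha\pm x\|>2-\eps$ for all $\alpha$.
\item $X$ is \emph{$\kappa$-rigid octahedral} if in (3) one can get $\|y_\alpha\pm x\|=2$.
\end{enumerate}
The first cardinals at which these properties fail are denoted by $\Dau(X)$, $\pDau(X)$, $\oct(X)$ and $\roct(X)$, respectively.
\end{definition}

The reaping number $\rr(K)$ of a compact space is the least size of a family of nonempty open sets for which no two disjoint closed sets both meet every member. The main theorem of Avil\'es, Langemets, Mart\'in and Rueda Zoca \cite[Theorem 4.5]{almr} states that the four cardinals of $C(K)$ equal $\rr(K)$, except when $K$ has a $G_\delta$-point and no isolated point. Our purpose is to prove this theorem without commutativity. In place of $K$ we use the set $E_X$ of extreme points of $B_{X^*}$ with its weak$^*$ topology.

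\begin{definition}
A family $\mathcal F$ of nonempty open subsets of $E_X$ is \emph{reaping} if there is no $x\in B_X$ such that $\sup_{\varphi\in W}\varphi(x)=1$ and $\inf_{\varphi\in W}\varphi(x)=-1$ for all $W\in\mathcal F$. We write $\rr(X)$ for the least size of a reaping family.
\end{definition}

A \emph{ternary ring of operators} (TRO) is a closed real-linear space $X$ of operators on a real or complex Hilbert space such that $xy^*z\in X$ whenever $x,y,z\in X$. This class contains all real and complex $C^*$-algebras and all Hilbert $C^*$-modules. Our main result, Theorem~\ref{thm:main}, is that every TRO satisfies
$$\pDau(X)=\Dau(X)=\oct(X)=\roct(X)=\rr(X),$$
except when its norm has a point of smoothness and no point of Fr\'echet smoothness. In that case $\pDau(X)=\roct(X)=1$ and the other three cardinals are $\omega$. For $X=C(K)$ this is exactly the theorem of \cite{almr}, see Remark~\ref{rem:CK}.

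For infinite $\kappa$, the inequality $\rr(X)>\kappa$ is a topological rewording of $\kappa$-rigid octahedrality. So the heart of the result is the pair of implications
$$\kappa\text{-octahedral}\ \Longrightarrow\ \kappa\text{-rigid octahedral}\ \Longrightarrow\ \kappa\text{-perfect Daugavet},$$
which are proved in Section~\ref{sec:key}. Both are false for general Banach spaces. The first is where noncommutativity matters. A function that is close to $1$ at some points can be made equal to $1$ there by composing it with a real function. By contrast, a vector at which an operator almost attains its norm may form a small angle with the top spectral subspaces, and functional calculus does not remove this angle. We remove it, for $\kappa$ vectors at once, by a convergent sequence of corrections. The scheme is modelled on the proof of Kadison's transitivity theorem, with octahedrality playing the role of irreducibility.

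Section~\ref{sec:main} deals with finite $\kappa$ and completes the proof. As a consequence, Questions 11.1, 11.3 and 11.4 of \cite{almr} are settled within the class of TROs. In Section~\ref{sec:vN} we compute the common value for diffuse von Neumann algebras $M$ with separable predual and for the Calkin algebra $Q$:
$$\Dau(M)=\cofN,\qquad \Dau(Q)=\covM.$$
The first formula was obtained in \cite{almr} for $M=L_\infty[0,1]$. The second contrasts with the commutative formula $\Dau(\ell_\infty/c_0)=\rr$ of \cite{almr}, since $\covM<\rr$ is consistent \cite{blass}.

The classical theorem of \cite{bm} suggests that the result should hold for all $JB^*$-triples. Section~\ref{sec:counter} shows that it does not, and that it also fails for $L_1$-preduals. Section~\ref{sec:questions} contains a remark on tensor products and two questions.

Let us mention some related work. Transfinite octahedrality of spaces of operators between Banach spaces is studied in \cite{rz}. The ball-covering property, whose failure is a weak form of $\omega$-rigid octahedrality, is studied for operator algebras in \cite{bcp,hkl}. Cardinal invariants of the projections of $Q$ are considered in \cite{wofsey}.

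\section{Notation and preliminary results}

Banach spaces are nonzero and real. A complex space is regarded as a real one, so $X^*$ is the real dual. We write $B_X$ and $S_X$ for the unit ball and the unit sphere. For $y\in S_X$ we put $F(y)=\{\varphi\in B_{X^*}\colon\varphi(y)=1\}$. This is a weak$^*$ compact face, and $y$ is a \emph{smooth point} if it is a singleton.

\subsection{Set theory}
We work in ZFC. The ideals of null and of meagre sets of reals are $\mathcal N$ and $\mathcal M$. The cardinals $\cofN$ and $\covM$ are uncountable, and fewer than $\covM$ dense open subsets of a perfect Polish space always have a common point. We need two theorems of Bartoszy\'nski, see \cite[Sections 2.3 and 2.4]{bj} and \cite[Section 5]{blass}. An \emph{$h$-slalom} is a sequence of sets $S(n)\subseteq\omega$ with $|S(n)|\leq h(n)$.
\begin{enumerate}
\item[(B1)] Let $h\geq1$ tend to infinity. Then $\cofN$ is the least size of a family $\mathcal S$ of $h$-slaloms such that for each $c\in\omega^\omega$ some $S\in\mathcal S$ satisfies $c(n)\in S(n)$ for all but finitely many $n$.
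\item[(B2)] $\covM$ is the least size of a set $G\subseteq\omega^\omega$ such that for each $u\in\omega^\omega$ some $g\in G$ satisfies $g(n)\neq u(n)$ for all but finitely many $n$.
\end{enumerate}

\subsection{The Daugavet property and octahedrality}
The Daugavet property is the $1$-Daugavet property, and it implies that $\Dau(X)$ and $\oct(X)$ are infinite \cite[Chapter 3]{kmrzw}. For infinite $\kappa$, the $\kappa$-perfect Daugavet property implies the $\kappa$-Daugavet property, which implies $\kappa$-octahedrality. We also use Choquet's lemma: every weak$^*$ neighbourhood in $B_{X^*}$ of an extreme point contains a weak$^*$ slice of $B_{X^*}$ \cite[Chapter 3]{fab}. The next lemma is the usual iteration of octahedrality.

\begin{lemma}\label{lem:iterate}
Suppose that $\oct(X)$ is infinite and $\kappa<\oct(X)$. Let $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$, $m\in\N$ and $\gamma>0$. There are $z_1,\dots,z_m\in S_X$ such that, for all $\alpha$ and all $\sigma\in\{-1,1\}^m$, some $\varphi\in S_{X^*}$ satisfies
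$$\varphi(y_\alpha)\geq1-\gamma\quad\text{and}\quad\varphi(\sigma_jz_j)\geq1-\gamma\quad(j\leq m).$$
If the hypothesis holds with $\roct(X)$ in place of $\oct(X)$, one can take $\gamma=0$.
\end{lemma}

\begin{proof}
If $z\in S_X$ and $\big\|v/\|v\|+z\big\|\geq2-\delta$, then a functional norming this sum shows that $\|v+z\|\geq(1-\delta)(\|v\|+1)$. Choose $z_1,\dots,z_m$ successively, applying the hypothesis at step $k$ to the normalisations of the vectors $y_\alpha+\sum_{j<k}\sigma_jz_j$. With $\delta$ small enough (or $\delta=0$) we get $\|y_\alpha+\sum_{j\leq m}\sigma_jz_j\|\geq m+1-\gamma$. Let $\varphi$ norm this vector.
\end{proof}

\begin{remark}\label{rem:CK}
The set $E_{C(K)}$ consists of two disjoint copies $K$ and $-K$ of $K$. A reaping family stays reaping if its members are shrunk or replaced by their opposites, so only open subsets of $K$ matter. Urysohn's lemma then gives $\rr(C(K))=\rr(K)$. Moreover, $C(K)$ has a smooth point if and only if $K$ has a $G_\delta$-point, and a point of Fr\'echet smoothness if and only if $K$ has an isolated point.
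\end{remark}

\subsection{Ternary rings of operators}
A TRO is a real $JB^*$-triple, so the following is a case of \cite[Theorem 3.10]{bm}.

\begin{theorem}[Becerra Guerrero, Mart\'in]\label{thm:BM}
A TRO has the Daugavet property if and only if its norm is not Fr\'echet smooth at any point.
\end{theorem}

Let $X$ be a TRO. Place it in the upper right corner of the $2\times2$ operator matrices, and let $L$ be the real $C^*$-algebra generated by this corner and the two diagonal projections $p,q$. Then $X=pLq$. In particular, $X$ is a left module over $\R1+pLp$ and a right module over $\R1+qLq$. Let $\A$ be the complexification of $L$ and let $\tau$ be its conjugation. We let $\A$ act on a Hilbert space $H$ by its universal representation.

By the Hahn--Banach theorem, each $\varphi\in S_{X^*}$ has the form $\varphi(x)=\re\langle x\xi,\eta\rangle$ for some unit vectors $\xi,\eta\in H$. We then write $\varphi\sim(\xi,\eta)$. Expanding squares, we see that
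\begin{equation}\label{eq:basic}
y\in B_X,\ \ \varphi(y)\geq1-\delta\quad\Longrightarrow\quad\|y\xi-\eta\|\leq\sqrt{2\delta},\ \ \|y^*\eta-\xi\|\leq\sqrt{2\delta}.
\end{equation}
For $a\in X$ put
$$\rho_\varphi(a)=\|a\xi\|,\qquad\lambda_\varphi(a)=\|a^*\eta\|,\qquad D_\varphi(a)=\max\{\|a\xi-\eta\|,\|a^*\eta-\xi\|\}.$$
In the situation of \eqref{eq:basic} we have
\begin{equation}\label{eq:rho}
|\rho_\varphi(a)^2-\varphi(ya^*a)|\leq\sqrt{2\delta}\,\|a\|^2.
\end{equation}
Hence $\rho_\varphi(a)$ depends only on $\varphi$ and $a$, and it is a weak$^*$ continuous function of $\varphi\in S_{X^*}$. The same holds for $\lambda_\varphi(a)$ by symmetry. It holds for $D_\varphi(a)$ too, because $\|a\xi-\eta\|^2=\rho_\varphi(a)^2-2\varphi(a)+1$ and similarly for the other term. Taking $\delta=0$ in \eqref{eq:rho} shows that $\varphi\mapsto\rho_\varphi(a)^2$ is affine on each face $F(y)$.

\section{From octahedrality to the perfect Daugavet property}\label{sec:key}

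In this section $X$ is a TRO. In the next two lemmas we assume that $\oct(X)$ is infinite, that $\kappa<\oct(X)$, and that $\{U_\alpha\colon\alpha<\kappa\}$ are nonempty open subsets of $E_X$. The first lemma turns octahedrality into approximate interpolation with control of the norm.

\begin{lemma}\label{lem:interp}
Let $b_\alpha\in X$ satisfy $\rho_\varphi(b_\alpha)\leq1$ for $\varphi\in U_\alpha$, and let $\eps>0$. There is $w\in B_X$ such that all the open sets $\{\varphi\in U_\alpha\colon\rho_\varphi(w-b_\alpha)<\eps\}$ are nonempty. The same is true with $\lambda$ in place of $\rho$.
\end{lemma}

\begin{proof}
The statement for $\lambda$ follows by taking adjoints. Pick $\varphi_\alpha\in U_\alpha$ and put $s_\alpha=\rho_{\varphi_\alpha}(b_\alpha)$. The hypothesis will only be used at $\varphi_\alpha$. So, after moving $b_\alpha$ by less than $\eps/2$, we may assume that $0<s_\alpha\leq1$, provided that we get the conclusion with $\eps/2$. Choose $m\in\N$ and $0<\gamma<1$ with $1/m+7\sqrt\gamma<\eps/2$.

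\emph{Step 1.} Fix $\alpha$, drop it from the notation, and let $\gamma'=\min\{\gamma,s/2\}$. By Choquet's lemma there are $y_0\in S_X$ and $0<\delta<1$ with the following property: each $\varphi\in S_{X^*}$ with $\varphi(y_0)\geq1-\delta$ satisfies $|\rho_\varphi(b)-s|<\gamma'$, and lies in $U$ if it is extreme. Let $G\subseteq H$ be the spectral subspace of $|y_0|$ for $[1-\delta,1]$, and set
$$y=y_0\,\max\{|y_0|,1-\delta\}^{-1}\in S_X,\qquad e=\delta^{-1}(|y_0|-1+\delta)_+.$$
Then $0\leq e\leq1$, $\|e\|=1$ and $eH\subseteq G$. The members of $F(y)$ are the functionals $\varphi\sim(\xi,y\xi)$ with $\xi$ a unit vector of $G$. They satisfy $\varphi(y_0)=\langle|y_0|\xi,\xi\rangle\geq1-\delta$. Therefore
\begin{equation}\label{eq:G}
F(y)\cap E_X\subseteq U,\qquad\big|\|b\xi\|-s\big|<\gamma'\ \text{ for all unit vectors }\xi\in G.
\end{equation}
In particular $\|be\|\geq s-\gamma'>0$, and we may define $v=be/\|be\|\in S_X$.

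\emph{Step 2.} Apply Lemma~\ref{lem:iterate} to $\{v_\alpha\colon\alpha<\kappa\}$, $m$ and $\gamma$, and let $w=\frac1m\sum_jz_j$. Fix $\alpha$ again and choose signs with $|\frac1m\sum_j\sigma_j-s|\leq1/m$. Let $\varphi\sim(\xi,\eta)$ be the functional given by that lemma, and consider the unit vector
$$\zeta=\frac{v^*\eta}{\|v^*\eta\|}=\frac{eb^*\eta}{\|eb^*\eta\|}\in G.$$
By \eqref{eq:basic}, $\|\zeta-\xi\|\leq2\sqrt{2\gamma}$ and $\|z_j\xi-\sigma_j\eta\|\leq\sqrt{2\gamma}$. Thus $\|w\zeta-s\eta\|\leq1/m+3\sqrt{2\gamma}$. On the other hand, $e\geq e^2$ gives
$$\langle b\zeta,\eta\rangle=\frac{\langle eb^*\eta,b^*\eta\rangle}{\|eb^*\eta\|}\geq\|eb^*\eta\|=\|be\|\,\|v^*\eta\|\geq(s-\gamma')(1-\gamma)\geq s-2\gamma.$$
Since $\|b\zeta\|\leq s+\gamma$ by \eqref{eq:G}, we obtain
$$\|b\zeta-s\eta\|^2\leq(s+\gamma)^2-2s(s-2\gamma)+s^2\leq7\gamma.$$
Altogether, $\|(w-b)\zeta\|\leq1/m+7\sqrt\gamma<\eps/2$. So the continuous affine function $\psi\mapsto\rho_\psi(w-b)^2$ on $F(y)$ takes a value below $\eps^2/4$, namely at $\psi\sim(\zeta,y\zeta)$. It attains its minimum at an extreme point of $F(y)$, and this point lies in $U$ by \eqref{eq:G}.
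\end{proof}

The second lemma is the correction step. What matters is that the size of the correction does not depend on $\eps$.

\begin{lemma}\label{lem:correct}
Let $x\in X$ and $\theta>0$ satisfy $D_\varphi(x)<\theta$ for all $\varphi\in\bigcup_\alpha U_\alpha$. For every $\eps>0$ there are $x'\in X$ with $\|x'-x\|\leq6\theta$ and nonempty open sets $U'_\alpha\subseteq U_\alpha$ on which $D_\varphi(x')<\eps$.
\end{lemma}

\begin{proof}
Take $0<\gamma<\theta$ with $\gamma+(1+\|x\|)\gamma/\theta<\eps$. We shrink the sets $U_\alpha$ several times without renaming them.

First arrange that $\varphi(b_\alpha)>1-\gamma^2/4$ on $U_\alpha$ for some $b_\alpha\in B_X$. Lemma~\ref{lem:interp} gives $z\in B_X$ such that, after shrinking, $\varphi(z)>1-\gamma^2/2$ on every $U_\alpha$. Then $D_\varphi(z)<\gamma$ there, by \eqref{eq:basic}. The element $a=z-x$ satisfies $\rho_\varphi(a)<2\theta$ and $\lambda_\varphi(a)<2\theta$ on every $U_\alpha$. Now apply Lemma~\ref{lem:interp} to $a/(2\theta)$, first for $\rho$ and then for $\lambda$. We get $w,w'\in2\theta B_X$ and nonempty open sets $U'_\alpha\subseteq U_\alpha$ on which
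$$\rho_\varphi(a-w)<\gamma\quad\text{and}\quad\lambda_\varphi(a-w')<\gamma.$$
With $f(t)=(1-t/\theta)_+$, define
$$c=f(|a-w|),\qquad c'=f(|(a-w')^*|),\qquad x'=z-(1-c')a(1-c)\in X.$$
As $tf(t)\leq\theta$, we have $\|(a-w)c\|\leq\theta$ and $\|c'(a-w')\|\leq\theta$. Hence $\|ac\|\leq3\theta$, $\|c'a\|\leq3\theta$, and
$$\|x'-x\|=\|ac+c'a(1-c)\|\leq6\theta.$$
Let $\varphi\sim(\xi,\eta)$ belong to some $U'_\alpha$. As $0\leq1-f(t)\leq t/\theta$, both $\|(1-c)\xi\|$ and $\|(1-c')\eta\|$ are less than $\gamma/\theta$. Consequently $D_\varphi(x')\leq D_\varphi(z)+\|a\|\gamma/\theta<\eps$.
\end{proof}

\begin{proposition}\label{prop:boost}
If $\oct(X)$ is infinite, then $\rr(X)\geq\oct(X)$.
\end{proposition}

\begin{proof}
Take a family of fewer than $\oct(X)$ nonempty open subsets of $E_X$. Add their opposites and list the resulting family as $\{U_\alpha\colon\alpha<\kappa\}$, with $\kappa<\oct(X)$. It suffices to find an element of $B_X$ whose supremum on each $U_\alpha$ is $1$.

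Let $\theta_n=2^{1-n}$ and $x_0=0$, so that $D_\varphi(x_0)=1<\theta_0$. Repeated use of Lemma~\ref{lem:correct} gives $x_n\in X$ with $\|x_{n+1}-x_n\|\leq6\theta_n$, and nonempty open sets $U_\alpha^n\subseteq U_\alpha$ on which $D_\varphi(x_n)<\theta_n$. The limit $x=\lim x_n$ satisfies $D_\varphi(x)<13\theta_n$ on $U_\alpha^n$. Hence $\inf_{\varphi\in U_\alpha}D_\varphi(x)=0$ for all $\alpha$.

Now truncate. Let $g(t)=\max\{1,t\}^{-1/2}$ and $\tilde x=x\,g(x^*x)\in B_X$. Since $|1-g(t)|\leq|1-t|$, for $\varphi\sim(\xi,\eta)$ we have
$$\|(\tilde x-x)\xi\|\leq\|x\|\,\|\xi-x^*x\xi\|\leq\|x\|(1+\|x\|)D_\varphi(x).$$
It follows that $\sup_{\varphi\in U_\alpha}\varphi(\tilde x)=1$ for all $\alpha$.
\end{proof}

It remains to enter a prescribed slice. In \cite{almr} this is done with disjointly supported functions. Here we average over signs instead.

\begin{proposition}\label{prop:slice}
If $\roct(X)$ is infinite, then $\pDau(X)\geq\roct(X)$.
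\end{proposition}

\begin{proof}
Let $\kappa<\roct(X)$ and $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$. Let $S=\{x\in B_X\colon\varphi_0(x)>1-\delta\}$ be a slice, with $\varphi_0\sim(\xi_0,\eta_0)$ of norm one. Pick $g\in B_X$ with $\varphi_0(g)>1-\delta/2$ and $m$ with $3\sqrt{2/m}<\delta/2$. Take $z_1,\dots,z_m$ from Lemma~\ref{lem:iterate} with $\gamma=0$, and put $a_\sigma=\frac1m\sum_j\sigma_jz_j$. By the parallelogram law, the average over $\sigma$ of $\|a_\sigma\xi_0\|^2+\|a_\sigma^*\eta_0\|^2$ is at most $2/m$. Fix $a=a_\sigma$ for which this quantity is at most $2/m$, and define
$$x=aa^*a+(1-aa^*)^{1/2}g(1-a^*a)^{1/2}=\begin{pmatrix}a&(1-aa^*)^{1/2}\end{pmatrix}\begin{pmatrix}a^*&0\\0&g\end{pmatrix}\begin{pmatrix}a\\(1-a^*a)^{1/2}\end{pmatrix}.$$
The three factors are contractions, so $x\in B_X$. From $1-\sqrt{1-t}\leq\sqrt t$ on $[0,1]$ we get
$$|\varphi_0(x)-\varphi_0(g)|\leq2\|a\xi_0\|+\|a^*\eta_0\|<\delta/2,$$
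so $x\in S$. Given $\alpha$, there is $\varphi\sim(\xi,\eta)$ in $S_{X^*}$ with $\varphi(y_\alpha)=\varphi(a)=1$. Then $a\xi=\eta$ and $a^*\eta=\xi$, whence $x\xi=\eta$. Therefore $\|y_\alpha+x\|=2$.
\end{proof}

\section{Ternary rings of operators}\label{sec:main}

Only the exceptional case is left to analyse. A projection of $\A^{**}$ has \emph{finite rank} if it is a finite sum of minimal projections. We use Kadison's transitivity theorem \cite[Theorem 2.8.3]{dix}, followed by truncation, in this form: if $e$ has finite rank and $T\in e\A^{**}e$, there is $a\in\A$ with $ae=ea=T$ and $\|a\|\leq\|T\|$, and $a$ can be taken positive if $T$ is. The conjugation $\tau$ extends to $\A^{**}$. When it fixes $e$ and $T$, we may replace $a$ by $(a+\tau a)/2\in L$.

\begin{proposition}\label{prop:finite}
If a TRO $X$ has no smooth points, then $\roct(X)\geq\omega$.
\end{proposition}

\begin{proof}
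For $y\in S_X$ let $s(y)\in\A^{**}$ be the spectral projection of $y^*y$ for $\{1\}$. It is fixed by $\tau$, and $s(y)\leq q$. We claim that the atomic part of $s=s(y)$ has infinite rank.

Suppose not. The states $\psi$ of $\A$ with $\psi(s)=1$ are those with $\psi(y^*y)=1$, so they form a weak$^*$ compact face. Its pure states are all supported by the atomic part of $s$. By the Krein--Milman theorem, $s$ equals its atomic part and thus has finite rank. Let $e$ be a minimal projection of the finite-dimensional real $C^*$-algebra of $\tau$-fixed elements of $s\A^{**}s$. Then $ehe\in\R e$ for all self-adjoint $h\in L$. By transitivity there is $c\in L$ with $0\leq c\leq1$ and $cs=sc=e$, and we may assume $c=qcq$. The element $yc\in X$ has norm one. If $\varphi\sim(\xi,\eta)$ lies in $F(yc)$, then $c\xi=\xi$ and $s\xi=\xi$, so $e\xi=\xi$ and $\eta=y\xi$. Hence $\varphi(x)$ is the real number $t$ given by $\frac12e(y^*x+x^*y)e=te$. This does not depend on $\varphi$, so $yc$ is a smooth point, a contradiction.

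Now let $y_1,\dots,y_n\in S_X$. We choose nonzero $\tau$-fixed projections $e_i\leq s(y_i)$ of finite rank such that the $e_i$ are mutually orthogonal, and so are the projections $f_i=y_ie_iy_i^*$. Suppose that $e_j$ has been chosen for $j<i$. The conditions $e_j\xi=0$ and $f_jy_i\xi=0$, for $j<i$, are given by finitely many finite rank elements of $\A^{**}$. By the claim, they hold for a unit vector $\xi$ in the range of $s(y_i)$ in some irreducible representation of $\A$. If $e$ is the corresponding minimal projection, then $e_i=e\vee\tau(e)$ is as required.

The element $T=\sum_iy_ie_i$ is a $\tau$-fixed partial isometry. Transitivity, applied with the join of all the $e_i$ and $f_i$, gives $a\in B_L$ with $ae_i=y_ie_i$ for all $i$. Then $x=paq\in B_X$ satisfies $xe_i=y_ie_i$, so $\|y_i+x\|=2$ for all $i$. To obtain both signs, start with a list which is closed under taking opposites.
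\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let $X$ be a ternary ring of operators, for instance a real or complex $C^*$-algebra. If the norm of $X$ has a point of smoothness but no point of Fr\'echet smoothness, then
$$\pDau(X)=\roct(X)=1,\qquad\Dau(X)=\oct(X)=\rr(X)=\omega.$$
In every other case,
$$\pDau(X)=\Dau(X)=\oct(X)=\roct(X)=\rr(X).$$
\end{theorem}

\begin{proof}
Suppose first that the norm is Fr\'echet smooth at $y\in S_X$. By \v Smulyan's test there is $0<\delta<1/2$ such that $\{\varphi\in B_{X^*}\colon\varphi(y)>1-\delta\}$ has diameter less than $1$. The trace of this slice on $E_X$ forms a reaping family by itself, so $\rr(X)=1$. No $x\in S_X$ satisfies $\|y\pm x\|>2-\delta$, since functionals norming these two vectors would lie in the slice and differ by more than $1$ at $x$. Thus $\oct(X)=\roct(X)=1$. Finally, $\Dau(X)=\pDau(X)=1$ by Theorem~\ref{thm:BM}.

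From now on there is no point of Fr\'echet smoothness. Then $\Dau(X)$ and $\oct(X)$ are infinite by Theorem~\ref{thm:BM}, and $\rr(X)\geq\oct(X)$ by Proposition~\ref{prop:boost}. Let $\kappa<\rr(X)$ be infinite and $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_X$. The sets $\{\varphi\in E_X\colon\varphi(y_\alpha)>1-1/k\}$, for $\alpha<\kappa$ and $k\in\N$, do not form a reaping family. An element $x$ which shows this satisfies $\|y_\alpha\pm x\|=2$ for all $\alpha$. Hence $\kappa<\roct(X)$. Together with Proposition~\ref{prop:slice}, this closes the following cycle for every infinite $\kappa$:
$$\kappa<\rr(X)\Rightarrow\kappa<\roct(X)\Rightarrow\kappa<\pDau(X)\Rightarrow\kappa<\Dau(X)\Rightarrow\kappa<\oct(X)\Rightarrow\kappa<\rr(X).$$
So the same infinite cardinals lie below each of the five invariants.

If $X$ has no smooth points, all five are infinite by Propositions~\ref{prop:finite} and~\ref{prop:slice}, and therefore they coincide. If $y$ is a smooth point with $F(y)=\{\varphi\}$, then $x\in B_X$ and $\|y+x\|=2$ force $\varphi(x)=1$. As observed in \cite[Lemma 7.4]{almr}, this gives $\pDau(X)=1$, and it also gives $\roct(X)=1$. No infinite cardinal then lies below the other three invariants, so they equal $\omega$.
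\end{proof}

The three parts of the next corollary answer Questions 11.1, 11.3 and 11.4 of \cite{almr} for TROs.

\begin{corollary}
Let $X$ and $X_i$, $i\in I$, be TROs.
\begin{enumerate}
\item $\Dau\big((\bigoplus_{i\in I}X_i)_{\ell_\infty}\big)=\min_i\Dau(X_i)$, and the same formula holds for $\pDau$.
\item If $\pDau(X)>1$, then $\pDau(X)\geq\omega$.
\item If $X$ is a dual space with the Daugavet property, then $\pDau(X)=\Dau(X)>\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\Dau=\oct$ and $\pDau=\roct$ for every TRO. In (1), the inequalities $\leq$ hold for all Banach spaces \cite[Proposition 6.2]{almr}. The inequalities $\geq$ hold for $\oct$ and $\roct$: given a family in the sum, choose in each $X_i$ a vector which works for the normalised nonzero $i$-th coordinates. Since the sum is a TRO, (1) follows. Part (2) holds because $\Dau(X)$ is either $1$ or infinite.

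In (3), the sets $\{x\in B_X\colon\|y+x\|>2-1/k\}$, with $y\in S_X$ and $k\in\N$, are weak$^*$ open in $B_X$. They are weakly dense by Shvydkoy's lemma \cite{shv}. Baire's theorem in the weak$^*$ compact ball shows that $X$ is $\omega$-rigid octahedral, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Von Neumann algebras and the Calkin algebra}\label{sec:vN}

In this section the algebras are complex. By Theorem~\ref{thm:main}, to show that the five invariants equal an uncountable cardinal it is enough to bound $\oct$ from below and $\roct$ from above.

Our first computation uses independent projections and slaloms, two classical tools for the measure algebra, see \cite{bj,ckp}. The upper bound is a variant of Sait\^o's noncommutative Egoroff theorem \cite{saito}. We also need the fact that every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state whose centraliser is diffuse \cite[Lemma 2.1]{hu}.

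\begin{theorem}\label{thm:vN}
If $M$ is a diffuse von Neumann algebra with separable predual, then the five invariants of $M$ equal $\cofN$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\roct(M)\leq\cofN$.} Let $\psi$ be a faithful normal state and $\|a\|_\psi=\psi(a^*a)^{1/2}$. This norm induces the $\sigma$-strong topology on $B_M$. Let $D\subseteq B_M$ be countable and $\|\cdot\|_\psi$-dense, and put $P_n=\{b\in D-D\colon\|b\|_\psi\leq4^{-n}\}$ for $n\geq0$. By (B1) there is a family $\mathcal S$ of at most $\cofN$ sequences of sets $S(n)\subseteq P_n$, with $|S(n)|\leq2^n$, such that each element of $\prod_nP_n$ is eventually captured by one of them.

For $S\in\mathcal S$ let $T_m=\sum_{n\leq m}\sum_{b\in S(n)}4^nb^*b$, so that $\psi(T_m)\leq2$. The operators $(1+T_m)^{-1}$ decrease to some $k_S\geq0$, and $\psi(k_S)\geq1/3$ by Jensen's inequality. For $b\in S(n)$ we have $k_S\leq(1+4^nb^*b)^{-1}$, and so $\|bk_S^{1/2}\|\leq2^{-n}$. Put $v_S=k_S^{1/2}/\|k_S^{1/2}\|$. Let $Y$ be the closed span of the elements $v_S$ and $dv_S$, for $S\in\mathcal S$ and $d\in D$. Its density is at most $\cofN$.

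Suppose that $x\in S_M$ satisfies $\|y\pm x\|=2$ for all $y\in S_Y$. Choose $d_n\in D$ with $\|x-d_n\|_\psi\leq4^{-n}/2$. There is $S\in\mathcal S$ with $d_{n+1}-d_n\in S(n)$ for large $n$. The sequence $(d_nv_S)$ is then norm Cauchy and converges strongly to $xv_S$, so $xv_S\in Y$. Since $\|v_S+x\|=2$, there is a unit vector $\xi$ in the universal representation with $\|v_S\xi\|=\|x\xi\|=1$. As $v_S$ is a positive contraction, $v_S\xi=\xi$. Therefore $xv_S\in S_Y$. But $\|xv_S-x\|\leq\|1-v_S\|\leq1$, a contradiction.

\emph{Step 2: $\oct(M)\geq\cofN$.} Let $\kappa<\cofN$ be infinite, $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_M$ and $0<\eps<1$. It suffices to find $x\in B_M$ with $\|y_\alpha+x\|>2-6\eps$ for all $\alpha$. We let $M$ act in standard form, so that normal states are vector states.

Call $(v,\psi,\mathcal C)$ \emph{admissible} if $v\neq0$ is a partial isometry, $\psi$ is a normal state with support $v^*v$, and $\mathcal C$ is a diffuse abelian von Neumann subalgebra with unit $v^*v$ such that $\psi(eb)=\psi(be)$ for $e\in\mathcal C$ and $b\in M$. Let $y=u|y|$ be the polar decomposition of some $y\in S_M$, and let $r$ be the spectral projection of $|y|$ for $[1-\eps,1]$. Applying \cite[Lemma 2.1]{hu} to $rMr$, we get an admissible triple with $v=ur$, and then $\psi(v^*y)\geq1-\eps$. As $M_*$ is separable, there are countably many admissible triples such that each $y\in S_M$ satisfies $\re\psi(v^*y)>1-2\eps$ for one of them. List them as $(v_n,\psi_n,\mathcal C_n)_{n\geq1}$, repeating each infinitely often, and write $\psi_n=\langle\,\cdot\,\xi_n,\xi_n\rangle$.

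Since $\psi_n$ is faithful on $\mathcal C_n$, absolute continuity lets us choose $0<\delta_n\leq2^{-n}$ recursively so that every projection $e\in\mathcal C_n$ with $\psi_n(e)=\delta_n$ satisfies
$$\psi_k(e)\leq\delta_k\eps^24^{-n}\quad\text{and}\quad\psi_k(v_k^*v_nev_n^*v_k)\leq\delta_k\eps^24^{-n}\qquad(k<n).$$
Take $\psi_n$-independent projections $e_{n,i}\in\mathcal C_n$, $i<\omega$, with $\psi_n(e_{n,i})=\delta_n$. Define
$$a_{n,i}=v_ne_{n,i},\qquad\xi_{n,i}=\delta_n^{-1/2}e_{n,i}\xi_n,\qquad\eta_{n,i}=v_n\xi_{n,i}.$$
The last two are unit vectors. Admissibility gives $\psi_k(e_{k,j}be_{k,j})\leq\psi_k(b)$ for $b\geq0$. Hence
\begin{equation}\label{eq:small}
\|a_{n,i}\xi_{k,j}\|\leq\eps2^{-n}\quad\text{and}\quad\|a_{n,i}^*\eta_{k,j}\|\leq\eps2^{-n}\qquad(k<n,\ i,j<\omega).
\end{equation}
Admissibility also gives, for $y\in B_M$,
$$\langle y\xi_{n,i},\eta_{n,i}\rangle-\psi_n(v_n^*y)=\delta_n^{-1}\langle(e_{n,i}-\delta_n)\xi_n,y^*v_n\xi_n\rangle.$$
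The vectors $(e_{n,i}-\delta_n)\xi_n$, $i<\omega$, are orthogonal and have norm at most $\delta_n^{1/2}$. By Bessel's inequality, the set $S_y(n)$ of those $i$ for which this difference exceeds $\eps$ in modulus has at most $\delta_n^{-1}\eps^{-2}$ elements.

Assign to each $\alpha$ one of our triples with $\re\psi(v^*y_\alpha)>1-2\eps$. Apply (B1) on the infinite set of positions of each triple, to the slaloms $S_{y_\alpha}$ with $\alpha$ assigned to that triple. We obtain a sequence $c$ of natural numbers such that every $\alpha$ has a position $k$ of its triple with $c(k)\notin S_{y_\alpha}(k)$. For this $k$,
\begin{equation}\label{eq:good}
\re\langle y_\alpha\xi_{k,c(k)},\eta_{k,c(k)}\rangle>1-3\eps.
\end{equation}

Put $a_n=a_{n,c(n)}$, $x_0=0$ and
$$x_n=a_n+(1-a_na_n^*)x_{n-1}(1-a_n^*a_n).$$
These are contractions, because each $a_n$ is a partial isometry. Let $x$ be a weak$^*$ cluster point of $(x_n)$. Fix $k$ and write $\xi=\xi_{k,c(k)}$, $\eta=\eta_{k,c(k)}$. Then $\langle x_k\xi,\eta\rangle=1$, and for $n>k$ we have, by \eqref{eq:small},
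$$|\langle(x_n-x_{n-1})\xi,\eta\rangle|\leq2\|a_n\xi\|+\|a_n^*\eta\|\leq3\eps2^{-n}.$$
Thus $\re\langle x\xi,\eta\rangle\geq1-3\eps$. With \eqref{eq:good}, this gives $\|y_\alpha+x\|>2-6\eps$ for all $\alpha$.
\end{proof}

For the Calkin algebra we use the following consequence of \eqref{eq:basic}. If $v$ is a nonzero partial isometry and $x$ is a contraction in a $C^*$-algebra, then
\begin{equation}\label{eq:corner}
\|v+x\|=2\quad\Longrightarrow\quad\|vv^*xv^*v\|=1.
\end{equation}

\begin{theorem}\label{thm:calkin}
The five invariants of the Calkin algebra $Q=B(\ell_2)/K(\ell_2)$ equal $\covM$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\oct(Q)\geq\covM$.} Let $\kappa<\covM$ be infinite, and let $y_\alpha$, $\alpha<\kappa$, be operators of essential norm one. The unit ball $B$ of $B(\ell_2)$ is a perfect Polish space in the weak operator topology. Let $P_n$ be the projection onto the first $n$ coordinates. The sets
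$$G_{\alpha,n}=\{x\in B\colon\|(y_\alpha+x)(1-P_n)\|>2-1/n\}$$
are open. To see that they are dense, take $x_0\in B$ and $l\geq n$. There is a unit vector $\xi$ with $P_l\xi=0$, $P_ly_\alpha\xi=0$ and $\|y_\alpha\xi\|>1-1/n$. With $\eta=y_\alpha\xi/\|y_\alpha\xi\|$, the operator $P_lx_0P_l+\langle\,\cdot\,,\xi\rangle\eta$ belongs to $G_{\alpha,n}$, and it tends to $x_0$ as $l\to\infty$. So some $x$ lies in all the sets $G_{\alpha,n}$. Each $y_\alpha+x$ then has essential norm $2$.

\emph{Step 2: $\roct(Q)\leq\covM$.} Let $T=\omega^{<\omega}$ and $h(s)=2(|s|+1)4^{|s|}$ for $s\in T$. There is a set $F\subseteq\omega^T$ of size at most $\covM$ with this property: whenever $|\Sigma(s)|\leq h(s)$ for all $s$, some $f\in F$ satisfies $f(s)\notin\Sigma(s)$ for all but finitely many $s$. Indeed, split $\omega$ into sets $I_s$ of size $h(s)$, identify $\omega^{I_s}$ with $\omega$, and let $F$ consist of the maps $s\mapsto g|_{I_s}$ with $g$ in the set $G$ of (B2). Given $\Sigma$, apply (B2) to a function $u$ which agrees somewhere in $I_s$ with each member of $\Sigma(s)$, for every $s$.

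Index an orthonormal basis of $\ell_2$ as $(e_s)_{s\in T}$. For $f\in F$ define $s_0=\emptyset$, $s_{n+1}=s_n{}^\frown f(s_n)$ and $u_n=e_{s_n}$. Let $v_f$ be the partial isometry which sends $u_{2n}$ to $u_{2n+1}$ for all $n$ and vanishes on the other basis vectors. It has essential norm one.

Every element of $B_Q$ lifts to some $x\in B$. Let $\Sigma(s)$ be the set of those $i$ such that
$$\max\{|\langle xe_{s^\frown i},e_t\rangle|,|\langle xe_t,e_{s^\frown i}\rangle|\}>2^{-|s|}\quad\text{for some initial segment }t\subseteq s.$$
Bessel's inequality gives $|\Sigma(s)|\leq h(s)$. Choose $f\in F$ which eventually avoids $\Sigma$. For all large $n$ and all $l\leq n$, both $|\langle xu_{n+1},u_l\rangle|$ and $|\langle xu_l,u_{n+1}\rangle|$ are at most $2^{-n}$. Hence $\sum_{l\neq n}|\langle xu_l,u_n\rangle|^2<\infty$, and $v_fv_f^*xv_f^*v_f$ is a Hilbert--Schmidt operator. By \eqref{eq:corner}, $v_f+x$ has norm less than $2$ in $Q$. So the family $\{v_f\colon f\in F\}$ shows that $Q$ is not $\covM$-rigid octahedral.
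\end{proof}

\section{$JB^*$-triples and $L_1$-preduals}\label{sec:counter}

Banach spaces which are $\kappa$-octahedral but not $\omega$-rigid octahedral are known \cite[Theorem 5.11]{cll}. We show that they already occur in two classes which are very close to $C^*$-algebras. Thus Theorem~\ref{thm:main} fails in both classes, and the gap can be arbitrarily large.

\begin{theorem}\label{thm:counter}
Let $\kappa$ be an infinite cardinal and $\K\in\{\R,\mathbb C\}$. There are a $JB^*$-triple $X_1$ and an $L_1$-predual $X_2$ over $\K$ such that
$$\roct(X_j)\leq\omega\leq\kappa<\oct(X_j)\qquad(j=1,2).$$
\end{theorem}

\begin{proof}
Let $|I|=\kappa^+$, let $\mu$ be the product Lebesgue measure on $\Omega=[0,1]^I$, and let $\Gamma=(B_{L_\infty(\mu)})^I$. Points of $\Omega$ are denoted by $s$ and points of $\Gamma$ by $t$. For a Banach space $Z$, let $\Phi(Z)$ be the space of bounded functions $\Gamma\to Z$ which depend on countably many coordinates. Consider those $d\in\Phi(L_\infty(\mu))$ for which all the functions $d(t)$ vanish on one neighbourhood of $0\in\Omega$. Their closure $\mathcal D$ is a commutative $C^*$-algebra. If $d\in B_{\mathcal D}$, then all the $d(t)$ are bounded by $1/2$ on a fixed nonempty open set, so
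\begin{equation}\label{eq:mass}
m(d):=\sup_{t\in\Gamma}\int|d(t)|\,d\mu<1.
\end{equation}
For $i\in I$ and $0<\eps<1$, the formula $d_{i,\eps}(t)=t_i\,\chi_{\{s_i>\eps\}}$ defines a norm-one element of $\mathcal D$.

\emph{The $JB^*$-triple.} Call an operator $T$ on $L_2(\mu)$ symmetric if it is so for the bilinear form $[f,g]=\int fg\,d\mu$. By polarisation, such an operator satisfies $\|T\|=\sup_{\|\zeta\|=1}|[T\zeta,\zeta]|$. Let $\mathcal K_s$ be the space of compact symmetric operators, and let $L_\infty(\mu)$ act by multiplication. Define
$$X_1=\{(k_n+d)_{n\in\N}\colon(k_n)\in c_0(\Phi(\mathcal K_s)),\ d\in\mathcal D\}\subseteq\ell_\infty\big(\N\times\Gamma,B(L_2(\mu))\big).$$
Since $\|d\|=\lim_n\|k_n+d\|$, this subspace is closed. It is stable under $(x,y,z)\mapsto\frac12(xy^*z+zy^*x)$, so it is a $JB^*$-triple.

Let $\{y_\alpha\colon\alpha<\kappa\}\subseteq S_{X_1}$ and $0<\eps<1$. Choose $n_\alpha$, $t^\alpha$ and unit vectors $\zeta_\alpha$ so that the number $[y_\alpha(n_\alpha,t^\alpha)\zeta_\alpha,\zeta_\alpha]$ has modulus greater than $1-\eps$, and let $\beta_\alpha$ be its phase. There is $i\in I$ such that no $y_\alpha$ depends on $t_i$ and no $\zeta_\alpha$ depends on $s_i$. Let $z\in S_{X_1}$ be the constant sequence $d_{i,\eps}$. Replace the $i$-th coordinate of $t^\alpha$ by $\pm\beta_\alpha\overline{\zeta_\alpha}^{\,2}/|\zeta_\alpha|^2$, with value $0$ where $\zeta_\alpha=0$. This does not affect $y_\alpha$, and at the new point $t$ we have $[d_{i,\eps}(t)\zeta_\alpha,\zeta_\alpha]=\pm\beta_\alpha(1-\eps)$. Hence $\|y_\alpha\pm z\|>2-2\eps$, and $X_1$ is $\kappa$-octahedral.

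Now let $P$ be the orthogonal projection onto the constants. Let $p_n\in S_{X_1}$ have $n$-th term identically equal to $P$ and all other terms zero. Suppose that $x=(k_n+d)_n\in B_{X_1}$ and $\|p_n+x\|=2$. Since $P$ has rank one, uniform convexity of $L_2(\mu)$ gives $\sup_t|\langle(k_n(t)+d(t))1,1\rangle|=1$. Thus $1\leq\|k_n\|+m(d)$, which is false for large $n$ by \eqref{eq:mass}. So $X_1$ is not $\omega$-rigid octahedral.

\emph{The $L_1$-predual.} For $d\in\mathcal D$ define $\hat d\in\Phi(\K)$ by $\hat d(t)=\int d(t)\,d\mu$, and let
$$X_2=\big\{((f_n),d)\in\ell_\infty(\Phi(\K))\oplus_\infty\mathcal D\colon\|f_n-\hat d\|\to0\big\}.$$
This closed subspace contains the closed ideal $J=c_0(\Phi(\K))\oplus\{0\}$ of the ambient commutative $C^*$-algebra. Hence $J$ is an $M$-ideal in $X_2$ \cite[Section I.1]{hww}. The quotient $X_2/J$ is isometric to $\mathcal D$, because $((\hat d)_n,d)$ is a lifting of $d$ with the same norm. So $X_2^*=J^*\oplus_1\mathcal D^*$ is an $L_1$-space.

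Let $y_\alpha=((f^\alpha_n),d_\alpha)\in S_{X_2}$ for $\alpha<\kappa$, and let $0<\eps<1$. For each $\alpha$ there is $t^\alpha$ such that either $|f_n^\alpha(t^\alpha)|>1-\eps$ for some $n$, or $\|d_\alpha(t^\alpha)\|>1-\eps$. Choose $i$ such that no $y_\alpha$ depends on $t_i$ and no $d_\alpha(t^\alpha)$ depends on $s_i$, and put $z=((\hat d_{i,\eps})_n,d_{i,\eps})$. Replace the $i$-th coordinate of $t^\alpha$ by $\pm$ the phase of $f_n^\alpha(t^\alpha)$ in the first case, and by $\pm$ the phase of $d_\alpha(t^\alpha)$ in the second. Evaluating at the new point gives $\|y_\alpha\pm z\|>2-2\eps$. So $X_2$ is $\kappa$-octahedral.

Finally, let $p_n\in S_{X_2}$ have $f_n=1$ and all other components zero. For $x=((f_n),d)\in B_{X_2}$ we have $\|p_n+x\|\leq1+\|f_n\|$, while $\limsup_n\|f_n\|\leq m(d)<1$. So $X_2$ is not $\omega$-rigid octahedral.
\end{proof}

\section{Remarks and open questions}\label{sec:questions}

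Large commutative tensor products have large invariants, since $\rr(\{0,1\}^\kappa)=\kappa$ for infinite $\kappa$, see \cite[Section 5]{almr}. The noncommutative analogue behaves in the opposite way.

\begin{remark}
For every infinite set $I$, the $C^*$-algebra $A=\bigotimes_{i\in I}M_2(\mathbb C)$ satisfies $\Dau(A)=\omega$. Indeed, it has no atomic projections, so $\Dau(A)\geq\omega$ by \cite{oik}. Let $v_n$ be the matrix unit $e_{12}$ in the $n$-th of a sequence of distinct factors. Every $x\in A$ asymptotically commutes with $v_n^*v_n$, so $\|v_nv_n^*xv_n^*v_n\|\to0$. By \eqref{eq:corner} we get $\roct(A)\leq\omega$, and Theorem~\ref{thm:main} gives $\Dau(A)\leq\omega$.
\end{remark}

Both bounds in Theorem~\ref{thm:vN} use the separability of the predual. For $L_\infty(\mu)$ with $\mu$ localisable, the general case is solved in \cite{almr} by means of Maharam's theorem.

\begin{question}
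Which cardinals occur as $\Dau(M)$ for factors $M$ of type $\mathrm{II}_1$ with non-separable predual?
\end{question}

The corrections in Section~\ref{sec:key} depend on continuous functional calculus, which is not available in non-self-adjoint algebras.

\begin{question}
Let $\kappa$ be infinite. Does every $\kappa$-octahedral uniform algebra have the $\kappa$-perfect Daugavet property?
\end{question}

\begin{thebibliography}{99}

\bibitem{almr} A. Avil\'es, J. Langemets, M. Mart\'in and A. Rueda Zoca, \emph{Transfinite Daugavet property}, arXiv:2604.14102.

\bibitem{bcp} \emph{The ball-covering property and open projections of $C^*$-algebras}, preprint, arXiv:2612.23981.

\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{bm} J. Becerra Guerrero and M. Mart\'in, \emph{The Daugavet property of $C^*$-algebras, $JB^*$-triples, and of their isometric preduals}, J. Funct. Anal. 224 (2005), 316--337.

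\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{cll} S. Ciaci, J. Langemets and A. Lissitsin, \emph{A characterization of Banach spaces containing $\ell_1(\kappa)$ via ball-covering properties}, Israel J. Math. 253 (2023), 359--379.

\bibitem{ckp} J. Cicho\'n, A. Kamburelis and J. Pawlikowski, \emph{On dense subsets of the measure algebra}, Proc. Amer. Math. Soc. 94 (1985), 142--146.

\bibitem{dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{fab} M. Fabian, P. Habala, P. H\'ajek, V. Montesinos and V. Zizler, \emph{Banach Space Theory}, Springer, 2011.

\bibitem{hww} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{hu} C. Houdayer and Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras}, Math. Proc. Cambridge Philos. Soc. 161 (2016), 489--516.

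\bibitem{hkl} J. Huang, K. Kudaybergenov and R. Liu, \emph{The ball-covering property of von Neumann algebras and noncommutative symmetric spaces}, arXiv:2311.14257.

\bibitem{kmrzw} V. Kadets, M. Mart\'in, A. Rueda Zoca and D. Werner, \emph{Banach Spaces with the Daugavet Property}, monograph, 2025.

\bibitem{oik} T. Oikhberg, \emph{The Daugavet property of $C^*$-algebras and non-commutative $L_p$-spaces}, Positivity 6 (2002), 59--73.

\bibitem{rz} A. Rueda Zoca, \emph{Transfinite octahedrality in spaces of operators}, arXiv:2609.24414.

\bibitem{saito} K. Sait\^o, \emph{Non-commutative extension of Lusin's theorem}, T\^ohoku Math. J. 19 (1967), 332--340.

\bibitem{shv} R. V. Shvydkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct. Anal. 176 (2000), 198--212.

\bibitem{wofsey} E. Wofsey, \emph{$P(\omega)/\mathrm{fin}$ and projections in the Calkin algebra}, Proc. Amer. Math. Soc. 136 (2008), 719--726.

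\end{thebibliography}

\end{document}
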